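\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Lm}{L_{\rm min}}
\newcommand{\Lo}{L_{\rm over}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cl}{C_{\rm list}}
\newcommand{\Cs}{C_{\rm sub}}
\newcommand{\Ce}{C_{\rm edit}}
\DeclareMathOperator{\ext}{ext}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The Capacity of Reconstruction from Substrings\\ with a Constant Fraction of Errors}
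\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of length $n$ is read as an unordered collection of overlapping substrings of length at least $a\log n$. An adversary who knows the sequence chooses the substrings and corrupts a constant fraction $\delta$ of each. We determine the list-decoding capacity of this model for substitution errors over every alphabet. For unique decoding we prove bounds of Gilbert--Varshamov and Singleton type, which meet as the alphabet grows. Their common limit is approached by codes with polynomial-time encoding and decoding, which also correct insertions and deletions. If consecutive substrings overlap in at least a fraction $\gamma\le 1/a$ of the minimum length, this limit is $(1-1/a-2\delta)/(1-\gamma+2\delta)$ whenever it is positive.
\end{abstract}

\begin{IEEEkeywords}
DNA storage, sequence reconstruction, shotgun sequencing, adversarial errors, list decoding, insertions and deletions.
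\end{IEEEkeywords}

\section{Introduction}
In shotgun sequencing, a long strand of DNA is not read from end to end. The sequencer returns many short, overlapping and noisy substrings, called reads, and does not say where they came from. A strand that stores data can be chosen from a code, and the basic question is how large the rate of that code can be.

Without noise, the worst-case version of this question is well understood. When all substrings of length $L$ are read, repeat-free sequences give rate $1-o(1)$ for $L=a\log n$ and any $a>1$ \cite{GM,EGYM}. Bar-Lev \emph{et al.} \cite{BMYY} treated reads that do not overlap. Yehezkeally \emph{et al.} \cite{YBMY} joined the two cases in one model, where reads have length at least $\Lm=a\log n$ and consecutive reads overlap in at least $\Lo=\gamma\Lm$ positions. For $\gamma\le 1/a$ they showed that the optimal rate is $(1-1/a)/(1-\gamma)$.

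Worst-case errors in the reads were studied in \cite{GM,MY} by means of substring-distant sequences. Wei, Schwartz and Ge \cite{WSG} brought such errors into the model of \cite{YBMY}, and showed that a fixed number of substitutions per read costs nothing in rate. Abu-Sini and Heckel \cite{AH} added edit errors to the model without overlaps, and Shomorony \emph{et al.} \cite{SCT} considered adversarial erasures for uncoded sequences.

A parallel line of work takes the reads and the noise to be random. Ravi \emph{et al.} \cite{RVS} found the capacity for noiseless reads at random locations, and bounds for reads with random erasures appear in \cite{NKP,ANK}. Liu and Raviv \cite{LR} recently found the capacity for non-overlapping pieces under binary symmetric noise.

A sequencer errs at a constant rate per symbol, so the number of errors in a read grows with its length. We therefore allow $\delta\Lm$ adversarial errors per read. We ask for exact recovery of the codeword, and we do not assume that a majority vote among the reads is correct. To our knowledge, the optimal rate in this regime was not known. Our results are expressed by one function $\Psi$, and are as follows.
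\begin{enumerate}
\item For every alphabet size $q$ we determine the list-decoding capacity under substitutions. It is $\Psi_q(\delta)$, for all $a,\gamma,\delta$ except one critical read length when $\gamma=1$. For $\gamma\le1/a$ and for $\gamma=1$, the value is an explicit minimum over three real variables.
\item The unique-decoding capacity lies between $\Psi_q(2\delta)$ and $\Psi_\infty(2\delta)$, and tends to the latter as $q\to\infty$. For $\gamma\le1/a$ the limit is the positive part of
\[
\frac{1-1/a-2\delta}{1-\gamma+2\delta}.
\]
The errors enter the denominator as well as the numerator, because the adversary can use two shifted reads that advance along the strand and yet carry the same information.
\item We give codes that correct $\delta\Lm$ insertions, deletions and substitutions per read, with polynomial-time encoding and decoding. Their rate tends to the optimum as $q\to\infty$ and, for every fixed $q$, as $\delta\to0$.
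\end{enumerate}
The results extend to multiple strands. We do not determine the unique-decoding capacity for a fixed alphabet; the analogous problem is open even for ordinary block codes. Our list-decodable codes are not explicit, and the efficient codes are built by a randomized algorithm.

The main tool is an entropy inequality for shuffled views of a random sequence, Lemma~\ref{lm:main}. It allows arbitrary dependence among the reads. This is needed because the adversary may use the errors to plant false overlaps between distant reads. Several ingredients are borrowed. Merging reads into groups and charging $\log n$ symbols per group goes back to \cite{RVS}, and our upper bounds count multisets as in \cite{YBMY,WSG}. The proof of Lemma~\ref{lm:main} uses information densities \cite{Han}, conditioning on a small random sample \cite{Mon,RT}, and the greedy algorithm for the Dilworth truncation of a submodular function \cite{Fuj}. The efficient codes are random time-varying trellis codes \cite{For}.

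\section{Preliminaries}
Let $\Sigma=\mathbb{Z}_q$ with $q\ge2$ fixed, and write $[n]=\{0,1,\dots,n-1\}$ and $t^+=\max\{t,0\}$. Logarithms and entropies are to base $q$. The $q$-ary entropy function is $H_q$, so $H_2$ is measured in bits. The substring of $\vx$ with length $L$ that starts at $i$ is $\vx_{i+[L]}$. The rate of $\cC\subseteq\Sigma^n$ is $\frac1n\log|\cC|$.

\subsection{Erroneous traces}
We use the model of \cite{YBMY,WSG}. An \emph{$(\Lm,\Lo)$-trace} of $\vx\in\Sigma^n$ is a multiset $\{\vx_{i_j+[L_j]}:j\in[m]\}$, where $0=i_0<\dots<i_{m-1}$, the last substring ends where $\vx$ ends, all $L_j\ge\Lm$, and $i_j+L_j-i_{j+1}\ge\Lo$ for $j<m-1$. Replacing each substring by a word at Hamming distance at most $e$ gives an \emph{erroneous trace}. Using edit distance instead gives an \emph{edit-erroneous trace}.

For a constant number of errors the following is known.
\begin{theorem}[\cite{WSG}]
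Let $q=2$, $a>1$, $0\le\gamma\le1/a$, and fix $e$. For $\Lm=\lceil a\log n\rceil$ and $\Lo=\lceil\gamma\Lm\rceil$ there are codes of rate $\frac{1-1/a}{1-\gamma}-o(1)$ in which the location of every read of an erroneous trace can be determined.
\end{theorem}
The codeword is then recovered if the majority at each position is correct. A variant in \cite{WSG} tolerates $O(n^{(1-\gamma a)/(1-\gamma)})$ wrong majorities. In our regime a linear number of positions may be wrong in every read that contains them.

From now on $a>0$, $0\le\gamma\le1$ and $0<\delta<1$ are constants, and
\[
L=\Lm=a\log n+O(1),\qquad \Lo=\min\{\lceil\gamma L\rceil,L-1\},\qquad e=\lfloor\delta L\rfloor .
\]
Statements that involve $2\delta$ assume $\delta<1/2$. We abbreviate
\[
b=1/a,\qquad \sigma=1-\gamma,\qquad s=L-\Lo .
\]
If $\gamma<1$, then $\sigma L-1<s\le\sigma L$ for large $n$. A substring of length $L$ is called a \emph{window}. A set of integers in $[0,m]$ is \emph{dense} if it meets every interval of $s$ consecutive integers in $[0,m]$. The starting positions of the windows contained in the reads of a trace form a dense subset of $[0,n-L]$. In a minimal dense subset of $[0,m]$, elements that are two steps apart differ by more than $s$, so there are at most $2m/s+2$ elements.

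A code has \emph{list size} $\mathcal L$ if no multiset is an erroneous trace of more than $\mathcal L$ codewords. Let $\Cl$ be the supremum of the rates attainable for all large $n$ with $\log\mathcal L=o(n)$. Let $\Cs$ be the same supremum with $\mathcal L=1$, and let $\Ce$ be the analogue of $\Cs$ for edit-erroneous traces. Clearly $\Ce\le\Cs\le\Cl$, and all three are nondecreasing in $\gamma$.

\subsection{The capacity function}
For $\rho\in[0,1]$ put
\[
g_q(\rho)=1-H_q(\min\{\rho,1-1/q\}),\qquad g_\infty(\rho)=1-\rho .
\]
Both functions are continuous, convex and nonincreasing. A Hamming ball of radius $\rho m$ in $\Sigma^m$ has at most $q^{m(1-g_q(\rho))}$ elements, and $q^{mg_q(\rho)+O(\log m)}$ such balls suffice to cover $\Sigma^m$ \cite{CHLL}.

Let $g$ be either function. We rescale so that windows have length $1$. For a finite nonempty $T\subset\mathbb R$, define
\[
\Lambda(T)=\min\Big\{\int_{\mathbb R} g(\rho(\tau))\,d\tau\ :\ \rho:\mathbb R\to[0,1],\ \ \int_t^{t+1}\rho\le\delta\ \text{ for all } t\in T\Big\}.
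\]
This is the least information that noisy reads starting at the points of $T$ can carry. An \emph{atom} is the set of points lying in exactly a given nonempty subfamily of the intervals $[t,t+1]$, $t\in T$. By Jensen's inequality $\rho$ may be taken constant on atoms, so $\Lambda(T)$ is a finite convex program. It is nondecreasing in $T$, and equals $g(\delta)$ on singletons.

A \emph{chain} is a finite nonempty set $T\subset\mathbb R$ whose consecutive elements differ by at most $\sigma$. Its \emph{extent} is $\ext T=\max T-\min T+\sigma$.

\begin{definition}\label{def:psi}
For $\gamma<1$ let
\[
\Psi=\inf\frac{\sum_{i=1}^r(\Lambda(T_i)-b)^+}{\ext(T_1\cup\dots\cup T_r)},
\]
where the infimum is over all finite families of nonempty sets whose union is a chain. For $0\le u\le1$ and any $\gamma$ let
\begin{align*}
G(u)&=\min\{2u\,g(\rho_1)+(1-u)g(\rho_2)\ :\ \rho_1,\rho_2\in[0,1],\ u\rho_1+(1-u)\rho_2\le\delta\},\\
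\Phi&=\inf_{0\le u\le1,\ u+\sigma>0}\ \frac{(G(u)-b)^+}{u+\sigma}.
\end{align*}
For $\gamma=1$, let $\Psi=\min\{\Phi,g(\delta)\}$ if $g(\delta)>b$, and $\Psi=0$ if $g(\delta)<b$. We write $\Psi_q(\delta)$, $\Phi_q(\delta)$ or $\Psi_\infty(\delta)$ to indicate $g$ and $\delta$.
\end{definition}
We leave $\Psi$ undefined in the critical case $\gamma=1$, $g(\delta)=b$. Every statement below excludes the parameters for which a value in it is undefined. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\caption{Capacities with $\delta\Lm$ errors per read. A negative entry stands for zero.}\label{tab}
\centering\renewcommand{\arraystretch}{1.9}
\begin{tabular}{ccccc}
\hline\hline
Quantity & General $\gamma$ & $\gamma\le1/a$, $\gamma<1$ & $\gamma=1$ & Ref.\\ \hline
$\Cl$, every $q$ & $\Psi_q(\delta)$ & $\Phi_q(\delta)$ & $\min\{\Phi_q(\delta),g_q(\delta)\}$ & Theorem~\ref{thm:list}\\
$\Cs$, every $q$ (lower bound) & $\Psi_q(2\delta)$ & $\Phi_q(2\delta)$ & $\min\{\Phi_q(2\delta),g_q(2\delta)\}$ & Theorem~\ref{thm:gv}\\
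$\Cs$ and $\Ce$, $q\to\infty$ & $\Psi_\infty(2\delta)$ & $\frac{1-1/a-2\delta}{1-\gamma+2\delta}$ & $\min\{\frac{1-1/a-2\delta}{2\delta},1-2\delta\}$ & Corollary~\ref{cor:limit}\\
\hline\hline
\end{tabular}
\end{table}

\section{Evaluating the Capacity Function}
In this section we show that groups of two reads and very long groups account for $\Psi$ in the main regimes. By convexity, $G(u)=\Lambda(\{0,u\})$ and $G(u)\ge G(0)=g(\delta)$.

\begin{proposition}\label{prop:eval}
Let $\gamma<1$. If $g(\delta)\le b$, then $\Psi=\Phi=0$. Otherwise, with $b/0=\infty$,
\[
\min\Big\{\Phi,\ \max\Big\{\frac b\gamma,\frac{g(\delta)}{1+\sigma}\Big\}\Big\}\ \le\ \Psi\ \le\ \min\{\Phi,g(\delta)\}.
\]
\end{proposition}
\begin{IEEEproof}
Take a chain $T$ from $0$ to $u\le1$. Put $\rho=\rho_2$ on $[u,1]$ and $\rho=\rho_1$ on the rest of $[0,1+u]$. Every interval $[t,t+1]$ with $0\le t\le u$ has $\int\rho=u\rho_1+(1-u)\rho_2$. Hence $\Lambda(T)\le G(u)$ and $\Psi\le\Phi$. The choice $u=0$ gives the first claim. A long chain with $\rho=\delta$ gives $\Psi\le g(\delta)$.

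Now let $g(\delta)>b$. For a finite set $T$, let $\mu(T)$ be the measure of $M=\bigcup_{t\in T}[t,t+\sigma)$. If $T_1\cup\dots\cup T_r$ is a chain, its extent is at most $\sum_i\mu(T_i)$. So $\Psi\ge\phi$ follows once we show that
\begin{equation}\label{eq:share}
\Lambda(T)-b\ge\phi\,\mu(T)\quad\text{for every }T.
\end{equation}

First let $\phi=\min\{\Phi,b/\gamma\}$. If $|T|=1$, then \eqref{eq:share} is the inequality $G(0)-b\ge\phi\sigma$. Otherwise let $U=\bigcup_{t\in T}[t,t+1]$, so that $\mu(T)\le|U|-\gamma$. Choose a minimal subfamily of these intervals that covers $U$. It has $r\ge2$ members, and no point lies in three of them. Let the $i$th member have a part $P_i$ of measure $u_i$ that is covered once, and a part $Q_i$ that is covered twice. For any admissible $\rho$, Jensen's inequality gives
\[
2\int_{P_i}g(\rho)+\int_{Q_i}g(\rho)\ge G(u_i)\ge b+\phi(u_i+1-\gamma).
\]
We sum over $i$ and use $\sum_i(u_i+1)=2|U|$ to get
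\[
\Lambda(T)\ge\phi|U|+\tfrac r2(b-\gamma\phi)\ge b+\phi(|U|-\gamma).
\]

Next let $\phi=\min\{\Phi,g(\delta)/(1+\sigma)\}$. Put $t_0=\max T$, and let $t_{i+1}$ be the largest element of $T$ that is at most $t_i-1$, as long as one exists. If the process stops at $t_j$, then $u=t_j-\min T<1$. The intervals $[t_i,t_i+1]$, $i<j$, and $[\min T,t_j+1]$ have disjoint interiors, so $\Lambda(T)\ge G(u)+jg(\delta)$. Each set $M\cap[t_{i+1},t_i)$ has measure at most $1+\sigma$, so $\mu(T)\le u+\sigma+j(1+\sigma)$. This proves \eqre{eq:share} again.
\end{IEEEproof}

\begin{corollary}\label{cor:eval}
\begin{enumerate}
\item If $\gamma\le1/a$ and $\gamma<1$, then $\Psi=\Phi$.
\item The value of $\Psi$ at $(1,\delta)$ is the limit of its values at $(\gamma',\delta')$ as $\gamma'\uparrow1$ and $\delta'\to\delta$.
\item The formulas for $\Psi_\infty(2\delta)$ in Table~\ref{tab} hold.
\end{enumerate}
\end{corollary}
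\begin{IEEEproof}
For 1) we may assume $g(\delta)>b$. Then $\Phi\le(g(\delta)-b)/\sigma\le(1-b)/(1-\gamma)\le1\le b/\gamma$, and the bounds of Proposition~\ref{prop:eval} coincide.

For 2) the case $g(\delta)<b$ is immediate. Rescaling $\rho_1,\rho_2$ shows that $G$ is continuous in $\delta$, uniformly in $u$. If $g(\delta)>b$, it follows that $1/\Phi=\sup_u(u+\sigma)/(G(u)-b)$ is continuous in $(\sigma,\delta)$. So both bounds of Proposition~\ref{prop:eval} tend to $\min\{\Phi,g(\delta)\}$.

For 3), take $g=g_\infty$ and radius $\eta=2\delta$. Then $G(u)=1-\eta+(u-\eta)^+$. If $1-\eta>b$, the ratio defining $\Phi$ decreases on $[0,\eta]$ and moves monotonically toward $1$ afterwards. Hence $\min\{\Phi,1\}=\min\{(1-\eta-b)/(\eta+\sigma),1\}$, and we apply 1) and Definition~\ref{def:psi}.
\end{IEEEproof}

\begin{remark}
The choice $u=0$ gives $(1-H_q(\delta)-1/a)/(1-\gamma)$, which is what one would guess from the noiseless rate. This guess is false in general. For $q=2$, $a=10$, $\gamma=0$ and $\delta=0.05$ it exceeds $0.613$, while $u=0.25$, $\rho_1=0.14$, $\rho_2=0.02$ shows that $\Phi<0.602$.
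\end{remark}

\section{Upper Bounds}\label{sec:upper}
The adversary repeats one configuration of groups along the strand and compresses each group separately. The order of the groups is then lost.

\begin{theorem}\label{thm:upper}
$\Cl\le\Psi_q(\delta)$ and $\Cs\le\Psi_\infty(2\delta)$.
\end{theorem}
\begin{IEEEproof}
Suppose first that $\gamma<1$. Fix a family $T_1,\dots,T_r$ whose union $T$ is a chain with $\min T=0$. We may assume that the $T_i$ are disjoint. Send $t\in T$ to the integer $\lfloor t(s-1)/\sigma\rfloor=tL+O(1)$. These integers have gaps of at most $s$. Repeat them with period equal to the largest of them plus $s$. This places $m=(1+o(1))n/(L\ext T)$ copies of each group of windows along the strand. We complete the trace with error-free windows within the last $O(L)$ symbols.

Fix $i$ and an optimal $\rho$ for $T_i$, equal to $\rho_A$ on each atom $A$. In a copy of $T_i$, the positions covered by the corresponding subfamily of windows form a set $A'$ of size $|A|L+O(1)$. Only $O(1)$ covered positions belong to no such set. Put $d_A=(\lfloor\rho_A|A|L\rfloor-1)^+$.

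For the first bound, replace the symbols on each $A'$ by a word at distance at most $d_A$ from a fixed covering code, and keep the remaining symbols. Every window of the group suffers at most $e$ errors. The noisy windows of the group are determined by one of $Q_i=q^{\Lambda(T_i)L+o(L)}$ values. Since $\log m=bL-o(L)$, the multiset of the $m$ values of this group has at most
\[
\binom{Q_i+m-1}{m}\le q^{m(\log Q_i-\log m)^++O(m)}=q^{mL(\Lambda(T_i)-b)^++o(n)}
\]
possibilities. The $r$ multisets and the last $O(L)$ symbols determine an erroneous trace. So every sequence has an erroneous trace in a fixed collection, whose size has logarithm at most
\begin{equation}\label{eq:count}
n\,\frac{\sum_i(\Lambda(T_i)-b)^+}{\ext T}+o(n).
\end{equation}
A code with list size $\mathcal L$ is at most $\mathcal L$ times as large as this collection.

For the second bound, use $g_\infty$ and radius $2\delta$, and delete $d_A$ fixed positions of each $A'$ (all of them, if there are fewer). Each window loses at most $2e$ positions, and the count \eqref{eq:count} is unchanged in form. Suppose two sequences have the same $r$ multisets and the same final symbols. Their windows are then matched in pairs at distance at most $2e$. A word within distance $e$ of both members of each pair gives a common erroneous trace. So \eqref{eq:count} bounds the logarithm of the size of a code with list size $1$.

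Finally let $\gamma=1$. Run the same arguments with $\sigma$ replaced by a small $\xi>0$ and with the radius reduced by $\xi$. Assign each starting position to the last chosen window that starts at or before it. The window at that position differs from a shift of the assigned one in fewer than $\xi L$ new symbols. In the first argument we fill these with zeros, and in the second we treat them as deleted. The error bounds $e$ and $2e$ then hold for all $n-L+1$ windows, and the counts do not change. Now let $\xi\to0$ and apply Corollary~\ref{cor:eval}.
\end{IEEEproof}

\section{An Entropy Inequality for Shuffled Views}
In this section, $N$ blocks have $K$ views each. The observer receives the multiset of all first views, the multiset of all second views, and so on. We show that it learns at least as much as if the views of each block were grouped in the worst way, at a cost of $\log N$ per group. No independence among the views is assumed.

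\begin{lemma}\label{lm:main}
Fix $K$, let $N\to\infty$, and let $\ell=\Theta(\log N)$. Let $X_j\in\Sigma^\ell$ and $Y_{j,1},\dots,Y_{j,K}$, $j\in[N]$, be jointly distributed, where the $Y_{j,i}$ take values in a set of size $N^{O(1)}$. For $C\subseteq\{1,\dots,K\}$ write $Y_{j,C}=(Y_{j,i})_{i\in C}$. Suppose that the following hold.
\begin{enumerate}
\item $H(X_0,\dots,X_{N-1})\ge N\ell-o(N\ell)$.
\item For every nonempty $C$ there is a function $r_C$ such that $X_j$ always lies in a set of size at most $q^{\ell-r_C(Y_{j,C})}$ that is determined by the value of $Y_{j,C}$.
\item There is a number $V\in[0,\ell]$ such that always $\sum_{C\in\cP}(r_C(Y_{j,C})-\log N)\ge V$, for every $j$ and every partition $\cP$ of $\{1,\dots,K\}$.
\end{enumerate}
Let $\cY_i$ be the multiset $\{Y_{j,i}:j\in[N]\}$ and let $\cY=(\cY_1,\dots,\cY_K)$. Then
\[
H(X_0,\dots,X_{N-1}\mid\cY)\le N(\ell-V)+o(N\ell).
\]
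\end{lemma}

We first fix some notation. For random variables $Z$ and $F$, let $h(Z|F)$ be the random variable $-\log\Pr(Z=z\mid F=f)$, evaluated at $(z,f)=(Z,F)$. It obeys the chain rule and has mean $H(Z|F)$. Write $U\preceq U'$ if $(U-U')^+/\log N\to0$ in probability, and $U\approx U'$ if this holds in both directions. We use two facts.
\begin{enumerate}
\item[(P1)] If $Q(\cdot|f)$ has total mass at most $1$ for every $f$, then $h(Z|F)\preceq-\log Q(Z|F)$. In particular $h(Z|F,F')\preceq h(Z|F)$, and $h(Z|F)\preceq\log M$ if $F$ confines $Z$ to $M$ values.
\item[(P2)] If $I(Z;F'|F)=o(\log N)$, then $h(Z|F,F')\approx h(Z|F)$. If $Z\in\Sigma^\ell$ and $H(Z|F)\ge\ell-o(\ell)$, then $h(Z|F)\approx\ell$.
\end{enumerate}
For (P1), Markov's inequality gives $\Pr\big(h(Z|F)+\log Q(Z|F)>t\big)\le q^{-t}$. Consequently, each of the differences $h(Z|F)-h(Z|F,F')$ and $\ell-h(Z|F)$ has a negative part of bounded mean. In (P2) their means are $o(\log N)$, which proves the claim.

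\begin{IEEEproof}[Proof of Lemma~\ref{lm:main}]
Attach to $Y_{j,i}$ the label $\pi_i(j)$, where $\pi_1,\dots,\pi_K$ are independent uniform permutations of $[N]$. The labelled $\cY_i$ is a uniformly random ordering of the unlabelled one, so the entropy to be bounded does not change. From now on the views are labelled, and views from different blocks are distinct. We call the collection of all $X_j$ and $Y_{j,i}$ the \emph{data}.

\textbf{Step 1: Sampling.} Let $J$ be uniform on $[N]$ and independent of the data. Write $X=X_J$, $Y_i=Y_{J,i}$, $Y_C=Y_{J,C}$ and $Z=(X,Y_1,\dots,Y_K)$. Put $\theta=(\log N)^{-3}$. A \emph{sample} is a random subset of $[N]$ that contains each index independently with probability $\theta$. Take samples $B_1',\dots,B_K',S_1,S_2,\dots$, independent of each other, of $J$ and of the data. Define
\[
B_i=B_i'\cup\{J\},\qquad \cB_i=\{Y_{j,i}:j\in B_i\},\qquad \cB_i^-=\cB_i\setminus\{Y_i\}.
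\]
Let $D_r$ consist of $S_r$ and the data of the blocks in $S_r$. By the chain rule, for every $i$,
\[
\sum_{0\le r<\log N}I(Z;D_{r+1}\mid D_1,\dots,D_r,\cB_1,\dots,\cB_{i-1})\le H(Z)=O(\log N).
\]
So for some $r<\log N$ the $r$th term is $O(1)$ for all $i$ at once. Fix this $r$, and set
\[
F_0=(D_1,\dots,D_r),\qquad F_i=(F_0,\cB_1,\dots,\cB_i).
\]
The event $J\notin S_{r+1}$ has probability $1-\theta$ and is independent of $(Z,F_{i-1})$. Conditioned on it, the $i$th views listed in $D_{r+1}$ have the same joint law with $(Z,F_{i-1})$ as $\cB_i^-$ has. Hence
\begin{equation}\label{eq:stable}
I(Z;\cB_i^-\mid F_{i-1})\le\frac{I(Z;D_{r+1}\mid F_{i-1})+1}{1-\theta}=O(1).
\end{equation}
Also $H(F_0)=O(r\theta N\log N)=o(N)$. Since $J$ is independent of $F_0$ and the data, the first hypothesis gives $H(X|F_0)\ge\frac1N\sum_jH(X_j|F_0)\ge\ell-o(\ell)$. By (P2),
\begin{equation}\label{eq:flat}
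h(X|F_0)\approx\ell .
\end{equation}

Given the data, the $S_r$ and the $B_i$, the index $J$ is uniform on $B_1\cap\dots\cap B_K$. With probability tending to $1$ this set has at least $\theta^KN/2=N^{1-o(1)}$ elements. As views from different blocks are distinct, (P1) gives, for every $i$ and every nonempty $C$,
\begin{equation}\label{eq:hidden}
h(Y_C|F_i)\succeq\log N,\qquad h(Y_i|F_i)\approx\log N .
\end{equation}
The upper estimate in the second relation holds because $Y_i\in\cB_i$.

\textbf{Step 2: What one multiset reveals.} Define the random variables
\[
c_i=h(Y_i|F_{i-1})-\log N,\qquad c(C)=\sum_{i\in C}c_i,\qquad f(C)=h(Y_C|F_0)-\log N .
\]
Let $Z'$ be a subtuple of $Z$. Then $h(Z'|F_i)\preceq h(Z'|F_{i-1})$. If $Z'$ includes $Y_i$, then
\[
h(Z'|F_i)=h(Y_i|F_i)+h(Z'|Y_i,F_i)\preceq\log N+h(Z'|Y_i,F_{i-1})=h(Z'|F_{i-1})-c_i .
\]
We apply this for $i=1,\dots,K$, to $Z'=Z$ and to $Z'=Y_C$. Together with \eqref{eq:hidden} it gives
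\begin{equation}\label{eq:gain}
h(Z|F_K)\preceq h(Z|F_0)-\sum_{i=1}^Kc_i,\qquad\text{and}\qquad c(C)\preceq f(C)\ \text{ for all }C\ne\emptyset .
\end{equation}

We also need an estimate in the opposite direction. We claim that for nonempty $C\subseteq\{i+1,\dots,K\}$,
\begin{equation}\label{eq:leak}
h(Y_C|F_i)\succeq\min\big\{h(Y_C|F_{i-1}),\ h(Y_{C\cup\{i\}}|F_{i-1})-c_i\big\}.
\end{equation}
Write $F=F_{i-1}$, $v=h(Y_C|F)$ and $w=h(Y_C|Y_i,F)$. The pair $(Y_i,F_i)$ carries the same information as $(Y_i,F,\cB_i^-)$. So \eqref{eq:stable} and (P2) give $h(Y_C|Y_i,F_i)\approx w$. By the chain rule and \eqref{eq:hidden},
\begin{equation}\label{eq:bayes}
h(Y_C|F_i)\approx\log N+w-h(Y_i|Y_C,F_i).
\end{equation}
Let $p(z|y)=\Pr(Y_C=z\mid Y_i=y,F)$, taken as zero when the condition has probability zero. The function $z\mapsto\frac1N\sum_{y\in\cB_i^-}p(z|y)$ has total mass at most $1$ and is determined by $(F,\cB_i^-)$. By (P1), (P2) and \eqref{eq:stable},
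\[
-\log\Big(\frac1N\sum_{y\in\cB_i^-}p(Y_C|y)\Big)\succeq h(Y_C|F,\cB_i^-)\approx v .
\]
Now apply (P1) to the distribution on $\cB_i$ that is proportional to $p(Y_C|y)$. Since $p(Y_C|Y_i)=q^{-w}$, we obtain
\[
h(Y_i|Y_C,F_i)\preceq\log\Big(1+q^{w}\sum_{y\in\cB_i^-}p(Y_C|y)\Big)\preceq(\log N+w-v)^+ .
\]
Substituting in \eqref{eq:bayes} gives $h(Y_C|F_i)\succeq\min\{v,\log N+w\}$. This is \eqref{eq:leak}, because $\log N+w=h(Y_{C\cup\{i\}}|F)-c_i$.

\textbf{Step 3: Finding the partition.} Iterating \eqref{eq:leak} gives
\[
h(Y_i|F_{i-1})\succeq\min_{A\subseteq\{1,\dots,i-1\}}\big(h(Y_{A\cup\{i\}}|F_0)-c(A)\big).
\]
So each $i$ lies in a random set $C$ that is \emph{tight}, meaning $c(C)\succeq f(C)$. There are only $2^K$ sets, so relations that hold for every fixed set also hold for random sets.

If $C\cap C'\ne\emptyset$, then (P1) gives $h(Y_C|Y_{C'},F_0)\preceq h(Y_C|Y_{C\cap C'},F_0)$. This says that $f(C\cup C')\preceq f(C)+f(C')-f(C\cap C')$. If both sets are tight, then by \eqref{eq:gain},
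\[
c(C\cup C')=c(C)+c(C')-c(C\cap C')\succeq f(C)+f(C')-f(C\cap C')\succeq f(C\cup C').
\]
Merging intersecting tight sets, at most $K-1$ times, therefore yields a random partition $\cP$ with $\sum_ic_i\succeq\sum_{C\in\cP}f(C)$.

By the chain rule, \eqref{eq:flat}, (P1) and the second hypothesis,
\[
h(Y_C|F_0)=h(X|F_0)+h(Y_C|X,F_0)-h(X|Y_C,F_0)\succeq r_C(Y_C)+h(Y_C|X,F_0).
\]
By (P1) we also have $h(Z|F_0)\preceq\ell+\sum_{C\in\cP}h(Y_C|X,F_0)$. Inserting both estimates in \eqref{eq:gain} gives
\[
h(X|F_K)\le h(Z|F_K)\preceq\ell-\sum_{C\in\cP}\big(r_C(Y_C)-\log N\big)\le\ell-V .
\]
Since $\Pr(h(X|F_K)>\ell+t)\le q^{-t}$, we may take expectations, and $H(X|F_K)\le\ell-V+o(\ell)$.

\textbf{Step 4: Removing the samples.} Let $\Omega=(\pi_1(B_1),\dots,\pi_K(B_K))$. Then $F_K$ is a function of $(\cY,F_0,\Omega)$. Given the data, $F_0$ and $J$, the law of $\Omega$ has density at most $\theta^{-K}$ with respect to the law of $K$ independent samples. Hence $I(X;\Omega\mid\cY,F_0)\le K\log(1/\theta)=o(\ell)$, and so $H(X|\cY,F_0)\le\ell-V+o(\ell)$. Finally,
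\[
H(X_0,\dots,X_{N-1}|\cY)\le H(F_0)+\sum_jH(X_j|\cY,F_0)\le o(N)+N\,H(X|\cY,F_0). \IEEEQEDhereeqn
\]
\end{IEEEproof}

\section{Codes for Substitution Errors}
We now apply Lemma~\ref{lm:main} to blocks of the strand. We start with the volume estimate required by its second hypothesis.

\begin{lemma}\label{lm:volume}
Fix $K$ and let $\ell=O(L)$. Suppose we are given at most $K$ windows in $[\ell]$, with set of starting positions $T$, and a word of length $L$ for each. Then at most $q^{\ell-L\Lambda(T/L)+O(\log L)}$ sequences in $\Sigma^\ell$ are within distance $e$ of the given word on every one of the windows. Here $\Lambda$ is taken with $g=g_q$.
\end{lemma}
\begin{IEEEproof}
The endpoints of the windows cut their union into fewer than $2K$ intervals. For a sequence as in the statement, record its distance on each interval to each word whose window contains that interval. There are $L^{O(1)}$ records. Fix one, and let $\rho_A|A|$ be the least recorded distance on the interval $A$. After rescaling by $L$, and with $\rho=1$ elsewhere, these values are admissible for $\Lambda(T/L)$. The restriction of the sequence to $A$ lies in a fixed ball of radius $\rho_A|A|$. So at most $q^{\ell-\sum_A|A|g_q(\rho_A)}\le q^{\ell-L\Lambda(T/L)}$ sequences have this record.
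\end{IEEEproof}

A set $\cW\subseteq\Sigma^L$ \emph{covers} $\vz\in\Sigma^n$ if the positions $t$ for which $\vz_{t+[L]}$ is within distance $e$ of a member of $\cW$ form a dense subset of $[0,n-L]$.

\begin{proposition}\label{prop:cover}
Let $\gamma<1$ and $\epsilon>0$. For large $n$ there is a set $\cT\subseteq\Sigma^n$ with $|\cT|\ge q^n/2$ such that every $\cW$ with $|\cW|\le4n$ covers at most $q^{n(1-\Psi_q(\delta)+\epsilon)}$ members of $\cT$.
\end{proposition}
\begin{IEEEproof}
Write $\Psi=\Psi_q(\delta)$. We may assume $\Psi>0$, so that $g_q(\delta)>b$. Start with $\cT=\Sigma^n$. While some $\cW$ covers too many members of $\cT$, remove these members and assign $\cW$ to them. Suppose that more than half of $\Sigma^n$ is removed. Let $\mathbf X$ be uniform on the removed sequences, and let $\cW$ now denote the set assigned to $\mathbf X$. Then
\begin{equation}\label{eq:contra}
H(\mathbf X)\ge n-1,\qquad H(\mathbf X|\cW)\ge n(1-\Psi+\epsilon).
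\end{equation}

Fix an integer $\lambda>4/\epsilon$ with $\lambda\ge2$, and put $\ell=(\lambda+1)L$. Cut $\mathbf X$ into $N=\lfloor n/\ell\rfloor$ blocks $X_j$ and a remainder. In each block choose a minimal dense subset of $[0,\lambda L]$ at which the windows are within distance $e$ of members of $\cW$. Its size is at most a constant $K=K(\lambda,\sigma)$, and we repeat an element so as to list exactly $K$ offsets. Let $Y_{j,i}$ consist of this list and a member of $\cW$ that is close to the $i$th window of block $j$.

Given $\cW$, each multiset $\cY_i$ has at most $\binom{4n\ell^K+N}{N}=q^{O(N\log L)}$ possible values. Hence $H(\cY|\cW)=o(n)$.

We check the hypotheses of Lemma~\ref{lm:main}. The first follows from \eqref{eq:contra}. By Lemma~\ref{lm:volume}, the second holds with $r_C=L\Lambda(T_C)-O(\log L)$, where $T_C$ is the set of offsets indexed by $C$, divided by $L$. For any partition $\cP$, the union of the $T_C$ is a chain of extent at least $\lambda-1$. Moreover $\Lambda(T_C)\ge g_q(\delta)>b$ and $\log N\le bL+O(1)$. By Definition~\ref{def:psi}, the third hypothesis holds with $V=\Psi(\lambda-1)L-O(\log L)$. Therefore
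\[
H(\mathbf X|\cW)\le H(\cY|\cW)+H(X_0,\dots,X_{N-1}|\cY)+\ell\le n\Big(1-\frac{\lambda-1}{\lambda+1}\Psi\Big)+o(n).
\]
Since $\Psi\le1$ and $2/(\lambda+1)<\epsilon/2$, this contradicts \eqref{eq:contra} for large $n$.
\end{IEEEproof}

\begin{theorem}\label{thm:list}
For every $q\ge2$ we have $\Cl=\Psi_q(\delta)$. Every smaller rate is attained with list size $O(n)$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we may assume $\gamma<1$, by monotonicity in $\gamma$ and Corollary~\ref{cor:eval}.

Let $\cY$ be an erroneous trace of $\vx$. It has at most $n$ reads. To the read from $\vx_{i_j+[L_j]}$ associate the integer interval $[i_j-s+1,\,i_j+L_j-L]$. It consists of those $\tau$ for which one of $\tau,\dots,\tau+s-1$ starts a window of that read. These intervals cover $[0,n-L]$. In a minimal subcover no point is used three times, so the total length is at most $4n$. The subcover thus has at most $4n/s$ reads, these reads contain at most $4n$ windows, and those windows cover $\vx$.

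There are $q^{o(n)}$ ways to choose at most $4n/s$ reads from $\cY$. By Proposition~\ref{prop:cover}, any multiset $\cY$ is therefore an erroneous trace of at most a fraction $q^{-n(\Psi_q(\delta)-\epsilon)+o(n)}$ of $\cT$.

Let $2\epsilon<\Psi_q(\delta)$, and let $\cC$ be a uniformly random subset of $\cT$ of size $\lceil q^{n(\Psi_q(\delta)-2\epsilon)}\rceil$. A given $\cY$ is an erroneous trace of $\mathcal L$ or more codewords with probability at most $q^{-\epsilon n\mathcal L/2}$. There are $q^{O(n^2)}$ multisets to consider, so some $\mathcal L=O(n/\epsilon)$ suffices.
\end{IEEEproof}

\begin{theorem}\label{thm:gv}
For every $q\ge2$ we have $\Psi_q(2\delta)\le\Cs\le\Psi_\infty(2\delta)$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:upper}, and again we may assume $\gamma<1$ for the lower bound. Take $\cT$ from Proposition~\ref{prop:cover}, with $2\delta$ in place of $\delta$. If $\vx$ and $\vz$ have a common erroneous trace, then the set of windows of $\vx$ covers $\vz$ at radius $2e$. So each member of $\cT$ conflicts with at most $q^{n(1-\Psi_q(2\delta)+\epsilon)}$ members, and a greedy choice gives rate $\Psi_q(2\delta)-\epsilon-o(1)$.
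\end{IEEEproof}

\section{Efficient Codes for Edit Errors}
In this section we prove the following theorem. The exponent in its polynomial bounds depends on the fixed parameters and on $R$.

\begin{theorem}\label{thm:edit}
Let $\gamma<1$ and
\[
0<R<R_0=\Psi_\infty(2\delta)-\frac{4H_2(2\delta)}{(1-\gamma)\log_2q}.
\]
For large $n$ there is a code of rate at least $R$ whose codewords can be recovered from any of their edit-erroneous traces. It has a description of polynomial size, from which encoding and decoding run deterministically in polynomial time. The description is produced in randomized polynomial time, with success probability $1-o(1)$.
\end{theorem}

Put $d=2e$. We call $\vx\in\Sigma^n$ \emph{balanced} if, for every $A\subseteq[L]$ and every assignment of symbols to $A$, at most $L^3\max\{1,nq^{-|A|}\}$ translates of $A$ carry these symbols in $\vx$. A uniform $\vx$ is balanced with probability $1-o(1)$. Indeed, translates that are congruent modulo $L$ are independent. By the Chernoff bound, one residue class contributes more than $L^2\max\{1,nq^{-|A|}\}$ of them with probability at most $2^{-L^2}$. There are only $L(q+1)^L$ cases.

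Let $\nu\ge3$ be a constant. We say that $\vz\in\Sigma^{\nu L}$ is \emph{imitated} by $\vx$ if, for a dense set of $t\in[0,(\nu-1)L]$, the window $\vz_{t+[L]}$ is within edit distance $d$ of a substring of $\vx$.

\begin{lemma}\label{lm:imitate}
Let $R_0>0$ and let $n$ be large. If $\vx$ is balanced, then it imitates a uniform $\vz\in\Sigma^{\nu L}$ with probability at most $q^{-\nu LR_0+9L}$.
\end{lemma}
\begin{IEEEproof}
Choose a minimal dense set $t_1<\dots<t_r$ as in the definition, so that $r\le2\nu/\sigma+3$. An alignment with at most $d$ edits matches at least $L-d$ symbols of the window, and the first $L-d$ of them span at most $L$ positions of $\vx$. So there are sets $A_i\subseteq t_i+[L]$ and $A_i'\subseteq[L]$ of size $L-d$, and shifts $w_i$, such that $\vz$ on $A_i$ equals $\vx$ on $w_i+A_i'$. There are at most $L^{O(1)}\binom Ld^{2r}$ choices for the $t_i$, $A_i$ and $A_i'$. Fix one.

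Let $U_i=A_1\cup\dots\cup A_i$ and $k_i=|A_i\cap U_{i-1}|$. We choose $w_1,w_2,\dots$ in turn. The earlier shifts determine $\vz$ on $U_{i-1}$, so there are at most $L^3q^{(\log n-k_i)^+}$ options for $w_i$. All the shifts together determine $\vz$ on $U_r$. The probability for our fixed choice is thus at most $L^{3r}q^{-\Gamma}$, where
\[
\Gamma=\sum_{i=1}^r\big(|A_i\setminus U_{i-1}|-(\log n-k_i)^+\big).
\]

Split $1,\dots,r$ into intervals, beginning a new one whenever $k_i<\log n$. Consider one interval $i,\dots,i'$. Its first term in $\Gamma$ equals $L-d-\log n$. The other terms add up to at least $|D|$, where $D$ is the part of $A_{i+1}\cup\dots\cup A_{i'}$ to the right of window $i$.

Let $U^*$ consist of $D$ and the last $L-d$ positions of window $i$. Each window $l\in\{i,\dots,i'\}$ contains at least $L-d$ positions of $U^*$. If $t_l-t_i\le d$, it contains those last $L-d$ positions. Otherwise $U^*$ contains the whole overlap of windows $i$ and $l$, and hence contains $A_l$.

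After rescaling, the indicator of the complement of $U^*$ is therefore admissible for the chain $T=\{t_i,\dots,t_{i'}\}/L$, with $g_\infty$ and radius $2\delta$. So $|U^*|\ge L\Lambda(T)$. Since $\Psi_\infty(2\delta)>0$, the interval contributes at least
\[
L(\Lambda(T)-b)-O(1)\ge\Psi_\infty(2\delta)(t_{i'}-t_i+\sigma L)-O(1).
\]
Summing over the intervals gives $\Gamma\ge\Psi_\infty(2\delta)(\nu-2)L-O(1)$. The lemma follows from $\log\binom Ld\le L(H_2(2\delta)+o(1))/\log_2q$ and the bound on $r$.
\end{IEEEproof}

\begin{construction}\label{con}
Choose $R<R'<R_0$ and a constant $\nu\ge3$ with $\nu(R_0-R')\ge b+10$. Let $k=\lfloor R'L\rfloor$ and $N=\lfloor n/L\rfloor$. Draw independent uniformly random functions $\varphi_1,\dots,\varphi_N:(\Sigma^k)^\nu\to\Sigma^L$. An \emph{input} is a sequence $\vm=(m_1,\dots,m_{N-\nu+1})$ of elements of $\Sigma^k$, extended by zeros on both sides. The $j$th block of its \emph{output} $\vx(\vm)$ is $\varphi_j(m_{j-\nu+1},\dots,m_j)$. A fixed uniformly random suffix completes the output to length $n$.

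Call $\vm$ \emph{good} if the following holds for every $j\le N-\nu+1$. Whenever an input $\vm'$ first differs from $\vm$ at $j$, the sequence formed by blocks $j,\dots,j+\nu-1$ of $\vx(\vm')$ is not imitated by $\vx(\vm)$.

Write an input as a pair (index, body), where the index consists of the first $\nu_0$ elements and $\nu_0$ is a constant with $q^{k\nu_0}\ge n^2$. For every index $\iota$ draw an independent uniform body $\mathbf p_\iota$. A message is a body $\mathbf v$. It is encoded as $\vx(\iota,\mathbf v+\mathbf p_\iota)$, where $\iota$ is the first index for which this input is good.
\end{construction}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:edit}]
The rate is $R'-o(1)$. Since $q^{k\nu}$ and $q^{k\nu_0}$ are polynomial in $n$, the tables have polynomial size and goodness can be tested in polynomial time.

Fix an input $\vm$. Its output is uniform on $\Sigma^n$, so it is balanced with probability $1-o(1)$. If $\vm'$ first differs from $\vm$ at $j$, then blocks $j,\dots,j+\nu-1$ of $\vx(\vm')$ use table entries that $\vx(\vm)$ does not use. They are therefore uniform and independent of $\vx(\vm)$. By Lemma~\ref{lm:imitate}, $\vm$ fails to be good with probability at most
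\[
o(1)+n\,q^{k\nu}q^{-\nu LR_0+9L}=o(1).
\]
So with probability $1-o(1)$ at least three quarters of all inputs are good. In that case, for at least half of the indices, at least half of the bodies give a good input. Over the choice of the $\mathbf p_\iota$, a given message then has no suitable index with probability at most $2^{-n^2/2}$. There are at most $q^n$ messages, so with probability $1-o(1)$ the encoder is defined for all of them.

The decoder recovers the input from left to right. Knowing $m_1,\dots,m_{j-1}$, it tries every continuation by $\nu$ further elements and computes output blocks $j,\dots,j+\nu-1$. It accepts the continuation if a dense set of windows of these blocks are each within edit distance $e$ of a substring of some read. The true continuation is accepted. Every substring of a read is within edit distance $e$ of a substring of the codeword, so the blocks of any accepted continuation are imitated by the codeword. As the input is good, every accepted continuation begins with the true $m_j$. At the end the decoder reads $\iota$ and subtracts $\mathbf p_\iota$. All steps take polynomial time.
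\end{IEEEproof}

\begin{corollary}\label{cor:limit}
$\lim_{q\to\infty}\Ce=\lim_{q\to\infty}\Cs=\Psi_\infty(2\delta)$.
\end{corollary}
\begin{IEEEproof}
For $\gamma<1$, combine Theorems~\ref{thm:upper} and~\ref{thm:edit}. For $\gamma=1$, use in addition monotonicity in $\gamma$ and Corollary~\ref{cor:eval}.
\end{IEEEproof}

For a fixed alphabet, $a>1$ and $\gamma\le1/a$, the rate $R_0$ tends to $(1-1/a)/(1-\gamma)$ as $\delta\to0$. Thus binary codes can correct a small constant fraction of edit errors in every read at nearly the noiseless rate.

\section{Multi-Strand Reconstruction}
In the multi-strand model of \cite{BMYY,YBMY,WSG}, a codeword is a multiset of $k$ strands of length $n$, and the decoder receives the union of their erroneous traces. Suppose that $\log k=o(n)$. The logarithm of the number of such multisets is then $(1-o(1))nk$, and rates are normalized by this quantity.

\begin{corollary}
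Let $\log k=o(n)$ and $\Lm=a\log(nk)+O(1)$. Then Theorems~\ref{thm:list}, \ref{thm:gv} and~\ref{thm:edit} and Corollary~\ref{cor:limit} hold for multi-strand codes, with list sizes and running times measured in terms of $nk$.
\end{corollary}
\begin{IEEEproof}
For the lower bounds we use the reduction of \cite{YBMY,WSG}. Take a single-strand code of length $k(n-\Lo)+\Lo=(1-o(1))nk$, and cut each codeword into $k$ strands of length $n$ that overlap in $\Lo$ positions. Every erroneous trace of the $k$ strands is an erroneous trace of the long codeword, and the same holds for edit errors.

For the upper bounds, apply the argument of Section~\ref{sec:upper} to every strand and pool the copies of each group. Their number $m$ again satisfies $\log m=bL-o(L)$. The ends of the strands contribute $O(kL)=o(nk)$ symbols.
\end{IEEEproof}

\end{document}
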